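\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\nablat}{\underline{\nabla}}
\newcommand{\D}{\underline{D}}
\newcommand{\Aa}{\mathscr{A}}
\newcommand{\Bb}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathbb{C}l}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\Span}{Span}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\title{A Short Proof of the Lifting Theorem for\\
Spectral Triples on Generalized Crossed Products}
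\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gabriel and Grensing showed that a two-sided connexion lifts a Rieffel spectral
triple to the crossed product by a finitely generated Hilbert bimodule, and that
the lift represents a Kasparov product. We give a short proof of their theorem,
in both parities and under the same hypotheses. The analysis reduces to a Neumann
series and an anticommutation relation. From $KK$-theory we need only the bounded
transform and the definition of the product.
\end{abstract}

\tableofcontents

\section{Introduction}

A spectral triple $(H,D_h)$ on a $C^*$-algebra $B$ determines a $K$-homology
class, which the Pimsner--Voiculescu boundary map sends to a class on
$B\rtimes_\alpha\Z$. If the automorphism $\alpha$ is equicontinuous for the
triple, the new class again comes from an explicit spectral triple: one adds the
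number operator of $\ell^2(\Z)$ to $D_h$ \cite{BMR,HSWZ}.

Gabriel and Grensing \cite{GG} extended this to the crossed product
$A=B\rtimes_E\Z$ by a Hilbert bimodule $E$, a setting which includes principal
circle bundles and quantum Heisenberg manifolds. The number operator $D_v$ now
acts on the direct sum $X$ of the spectral subspaces of $A$, and defines the
\emph{vertical class} in $KK^1(A,B)$. The operator $D_h$, which defines the
\emph{horizontal class}, is carried over to $X\otimes_BH$ by a connexion. Their
main result \cite[Theorem 7.4]{GG} reads as follows; the terms are defined in
Sections \ref{Sec:Review} and \ref{Sec:Ext}.

\begin{Th}[Gabriel--Grensing]\label{Thm:Main}
Let $(H,D_h)$ be a Rieffel spectral triple on a unital $C^*$-algebra $B$. Let $E$
be a Hilbert bimodule over $B$, finitely generated on both sides, with a two-sided
Hermitian $D_h$-connexion $\nabla$, and let $\nablat$ be the induced connexion on
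$X$.
\begin{enumerate}
\item[(i)] If $(H,D_h)$ is odd, then
\[
\D=\begin{pmatrix}
0&D_v\otimes1-i\,1\otimes_{\nablat}D_h\\
D_v\otimes1+i\,1\otimes_{\nablat}D_h&0
\end{pmatrix},
\]
acting on $(X\otimes_BH)\otimes\C^2$ with the standard grading, gives an even
spectral triple on $A$.
\item[(ii)] If $(H,D_h)$ is even with grading $\gamma$, then
$\D=D_v\otimes\gamma+1\otimes_{\nablat}D_h$, acting on $X\otimes_BH$, gives an odd
spectral triple on $A$.
\end{enumerate}
In either case $\D$ represents the Kasparov product $[D_v]\otimes_B[D_h]$.
\end{Th}

In (ii) the connexion $\nablat$ is understood to be odd. This is the standing
convention of \cite[\S9.2]{GG}. It is automatic when $\gamma$ anticommutes with
the Clifford generators, and Section \ref{Sec:Example} shows that the statement
is false without it.

The proof in \cite{GG} introduces operator space structures, builds smooth frames
by holomorphic functional calculus, and then applies the product theorem of Kaad
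and Lesch \cite{KL}, which has to be adapted to case (ii). That theorem develops
ideas of Mesland \cite{Mes}. It depends in turn on a result about sums of regular
operators and on Kucerovsky's criterion \cite{Kuc}, two tools which have since
been refined \cite{LM,vdD}. More direct liftings are also known, the closest to
ours being those of Schwieger and Wagner \cite{SW}, Kaad \cite{Kaad} and Wagner
\cite{Wag}; the last of these includes a Kasparov product statement for saturated
Fell bundles. They start from smooth frames or projections and obtain
selfadjointness by compressing $D_h$, as in \cite{Con}. In the opposite
direction, Forsyth and Rennie \cite{FR} and \'Ca\'ci\'c and Mesland \cite{CM}
factorize a given equivariant spectral triple by criteria of Kucerovsky type.

Like several of these authors, we work on one spectral subspace at a time. Three
observations then replace the remaining machinery.
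\begin{enumerate}
\item The graphs of $\nabla$ and of the derivation on $B$ generate a $*$-algebra,
and a two-line argument shows that this algebra is again a graph. This extends
$\nabla$ and proves its closability at once. The underlying description of
derivations by a square-zero extension is classical.
\item On each spectral subspace, a single parametrix proves both selfadjointness
and compactness of the resolvent. It imitates the usual patching of local
parametrices, and it tolerates a small error in norm. We therefore need no smooth
frame or projection, no holomorphic functional calculus and no Grassmann
connexion.
\item The operator $D_h$ is the restriction of $\D$ to degree zero, and the
creation operators are restrictions of elements of $A$. So the connexion
condition of Connes and Skandalis \cite{CS} is already contained in the fact that
$\D$ defines a Fredholm module. This is a bounded version of the way
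Kucerovsky's connexion condition is checked in \cite{FR}. Their positivity
condition follows from an exact formula, so no criterion for unbounded products
is needed.
\end{enumerate}
No result of \cite{GG} is used. The plan is the following.
\begin{itemize}
\item Section \ref{Sec:Review} fixes the definitions.
\item Sections \ref{Sec:Ext}, \ref{Sec:Hor} and \ref{Sec:Main} carry out the
three steps above.
\item Section \ref{Sec:Example}, which is not part of the proof, gives the example
concerning the parity of $\nablat$.
\item The appendix states what we use from $KK$-theory and fixes the signs.
\end{itemize}

\section{Spectral triples and crossed products: a review}\label{Sec:Review}

\subsection{Rieffel spectral triples}

A \emph{spectral triple} $(H,D_h)$ on a unital $C^*$-algebra $B$ consists of a
faithful unital representation on a Hilbert space $H$ and a selfadjoint operator
$D_h$ with compact resolvent, such that the elements of a dense $*$-subalgebra
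preserve $\dom D_h$ and have bounded commutator with $D_h$. It is \emph{even} if
it comes with a grading $\gamma$ commuting with $B$ and anticommuting with $D_h$,
and \emph{odd} otherwise.

\begin{Def}[{\cite[\S3.2]{GG}}]
A spectral triple is a \emph{Rieffel spectral triple} if $H$ is the tensor product
of a representation of $B$ with a Clifford module and
$D_h=\sum_{j=1}^n\partial_j\otimes\gamma_j$, where the commutators with the
skew-adjoint operators $\partial_j$ define $*$-derivations
$\partial_j\colon\Bb\to B$ on a dense unital $*$-subalgebra $\Bb$.
\end{Def}

We use only the following features. The operators $\gamma_j$ on $H$ commute with
$B$, they satisfy $\gamma_j^*=-\gamma_j$ and
$\gamma_j\gamma_l+\gamma_l\gamma_j=-2\delta_{jl}$, and for $b\in\Bb$
\begin{equation}\label{Eqn:Rieffel}
b\dom D_h\subseteq\dom D_h,\qquad [D_h,b]=\sum_j\partial_j(b)\gamma_j .
\end{equation}
Since $D_h$ is closed, the derivation $[D_h,\cdot\,]$ on $\Bb$ is closable, and
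its closure is still the commutator with $D_h$. Let $B_1$ be the domain of this
closure. As $-2\partial_j(b)=\gamma_j[D_h,b]+[D_h,b]\gamma_j$, it is also the
domain of the closure of $\partial=(\partial_j)_j\colon\Bb\to B^n$, and
\eqref{Eqn:Rieffel} holds for all $b\in B_1$.

\subsection{Generalized crossed products}

A \emph{Hilbert bimodule} $E$ over $B$ is a bimodule which is both a left and a
right Hilbert module, with
${}_B\langle\xi,\eta\rangle\zeta=\xi\langle\eta,\zeta\rangle_B$. We do not assume
that $E$ is full. The crossed product $A=B\rtimes_E\Z$ of \cite{AEE} is the
universal $C^*$-algebra generated by copies of $B$ and $E$ in which the module
actions are given by multiplication, $\langle\xi,\eta\rangle_B=\xi^*\eta$ and
${}_B\langle\xi,\eta\rangle=\xi\eta^*$.

The circle acts on $A$, with $B$ in degree $0$ and $E$ in degree $1$. The spectral
subspace $A^{(0)}$ is $B$. For $k\geq1$, the subspace $A^{(k)}$ is the closed span
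of the products of $k$ elements of $E$, and $A^{(-k)}=(A^{(k)})^*$. Averaging
gives a faithful conditional expectation $\E\colon A\to B$. The completion of $A$
for the scalar product $\E(a^*a')$ is the Hilbert $B$-module
$X=\bigoplus_{k\in\Z}A^{(k)}$, on which $A$ acts by left multiplication.

From now on $E$ is finitely generated on both sides. We record a standard
consequence.

\begin{Lem}\label{Lem:Frame}
Each $A^{(k)}$ has a frame, that is, a finite family $(e_r)$ in $A^{(k)}$ with
$\sum_re_re_r^*x=x$ for all $x\in A^{(k)}$.
\end{Lem}

\begin{proof}
Generators of $E$ define an adjointable surjection $V\colon B^m\to E$. For any
such map $VV^*$ is invertible (see \cite[Theorem 3.2]{Lan}), so $(VV^*)^{-1/2}V$
sends the standard basis to a frame $(\xi_s)$ of $E$. The unit is a frame of
$A^{(0)}$. If $(e_r)$ is a frame of $A^{(k)}$ with $k\geq0$, then $(\xi_se_r)$ is
a frame of $A^{(k+1)}$, because
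$\sum_{s,r}\xi_se_re_r^*(\xi_s^*x)=\sum_s\xi_s\xi_s^*x=x$ for $x\in A^{(k+1)}$.
For negative degrees, replace $E$ by $E^*$.
\end{proof}

\begin{Def}
The \emph{vertical class} $[D_v]\in KK^1(A,B)$ is the class of $(X,D_v)$, where
$D_v$ acts on $A^{(k)}$ as multiplication by $k$.
\end{Def}

This is an unbounded Kasparov module. Indeed, the projection of $X$ onto $A^{(k)}$
is compact by Lemma \ref{Lem:Frame}, and $[D_v,a]=ka$ for $a\in A^{(k)}$.

\section{Extension of connexions}\label{Sec:Ext}

Let $\Omega^1_{D_h}$ be the closed span of $\Bb[D_h,\Bb]$. Written inside $A$,
Definition 6.1 of \cite{GG} takes the following form.

\begin{Def}
Let $\Ee\subseteq E$ be a dense $\Bb$-subbimodule with
$\Ee^*\Ee\subseteq B_1$ and $\Ee\Ee^*\subseteq B_1$. A \emph{two-sided Hermitian
$D_h$-connexion} is a linear map
$\nabla=\sum_j\nabla_j\otimes\gamma_j\colon\Ee\to E\otimes_B\Omega^1_{D_h}$ whose
components $\nabla_j\colon\Ee\to E$ satisfy, for $\xi,\eta\in\Ee$ and $b\in\Bb$,
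\begin{equation}\label{Eqn:Leibniz}
\begin{aligned}
\nabla_j(\xi b)&=\nabla_j(\xi)b+\xi\partial_j(b),&\quad
\partial_j(\xi^*\eta)&=\nabla_j(\xi)^*\eta+\xi^*\nabla_j(\eta),\\
\nabla_j(b\xi)&=\partial_j(b)\xi+b\nabla_j(\xi),&
\partial_j(\xi\eta^*)&=\nabla_j(\xi)\eta^*+\xi\nabla_j(\eta)^*.
\end{aligned}
\end{equation}
\end{Def}

\begin{Prop}\label{Prop:Ext}
The map $(\nabla_j)_j\colon\Ee\to E^n$ is closable. Let $\Aa$ be the $*$-algebra
generated by $B_1$ and the domain of its closure. Then $\Aa$ is the algebraic
direct sum of dense subspaces $\Aa_k\subseteq A^{(k)}$, with $\Aa_0=B_1$. The
closures of $\partial$ and $(\nabla_j)_j$ extend uniquely to a $*$-derivation
$(\nablat_j)_j\colon\Aa\to A^n$, and $\nablat_j(\Aa_k)\subseteq A^{(k)}$.
\end{Prop}

\begin{proof}
Make $A\oplus A^n$ into a $*$-algebra by setting
\[
(x,x')(y,y')=(xy,\;x'y+xy'),\qquad (x,x')^*=(x^*,x'^*),
\]
where operations on $A^n$ are taken componentwise. A $*$-derivation with values in
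$A^n$ is the same thing as a $*$-subalgebra of $A\oplus A^n$ which is a graph.

Let $G_0$ be the graph of $\partial$ on $B_1$, and $G_1$ the closure of the graph
of $(\nabla_j)_j$. By continuity, the four rules \eqref{Eqn:Leibniz} give
\[
G_1G_0\subseteq G_1,\qquad G_0G_1\subseteq G_1,\qquad
G_1^*G_1\subseteq G_0,\qquad G_1G_1^*\subseteq G_0 .
\]
For $k\geq1$ let $G_k$ be the span of the products of $k$ elements of $G_1$, and
put $G_{-k}=G_k^*$. Contracting adjacent factors by these inclusions and their
adjoints gives $G_kG_l\subseteq G_{k+l}$ for all $k,l\in\Z$. Thus $G=\sum_kG_k$ is
the $*$-algebra generated by $G_0$ and $G_1$. All components of elements of $G_k$
lie in $A^{(k)}$. The first components form a dense subspace $\Aa_k$ of $A^{(k)}$,
since $\Bb$ is dense in $B$ and $\Ee$ in $E$.

Suppose that $(0,y)\in G_k$. For every $(x,x')\in G_k$, the element
$(x,x')^*(0,y)=(0,x^*y)$ lies in the graph $G_0$, so $x^*y_j=0$ for all $j$.
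Letting $x$ tend to $y_j$, we get $y_j=0$.

Hence each $G_k$ is a graph, which for $k=1$ is the closability. The spectral
subspaces are linearly independent, so $G$ is a graph as well, and it defines the
required derivation. Uniqueness holds because a $*$-derivation is determined by
its values on generators.
\end{proof}

The connexion on $X$ in Theorem \ref{Thm:Main} is
$\nablat(x)=\sum_j\nablat_j(x)\otimes\gamma_j$, for $x\in\Aa$.

\section{The horizontal operator}\label{Sec:Hor}

Put $\Hh=X\otimes_BH=\bigoplus_k\Hh_k$, where $\Hh_k=A^{(k)}\otimes_BH$. We
identify $H$ with $\Hh_0$, so that the vector $a\otimes h$ is simply $ah$. The
representation of $A$ on $\Hh$ is faithful, because
$\|ah\|^2=\langle h,\E(a^*a)h\rangle$ for $h\in H$.

A bounded operator on $H$ which commutes with $B$, such as $\gamma_j$ or $\gamma$,
induces an operator on $\Hh$ which commutes with $A$ and preserves each $\Hh_k$.
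We denote it by the same letter. For $a\in\Aa$ consider the bounded operator
\[
\delta(a)=\sum_j\nablat_j(a)\gamma_j
\]
on $\Hh$. Then $\delta$ is a derivation, $\delta(a)^*=-\delta(a^*)$, and
$\delta(b)$ restricts to $[D_h,b]$ on $H$ for $b\in B_1$. In this notation the
formula defining $T=1\otimes_{\nablat}D_h$ is
\begin{equation}\label{Eqn:T}
T(xh)=xD_hh+\delta(x)h\qquad(x\in\Aa,\ h\in\dom D_h).
\end{equation}

\begin{Prop}\label{Prop:Hor}
For every $k$, formula \eqref{Eqn:T} defines a selfadjoint operator $T_k$ on
$\Hh_k$ with domain $\Cc_k=\Span(\Aa_k\dom D_h)$. It has compact resolvent, and
$T_0=D_h$.
\end{Prop}

\begin{proof}
Let $x,y\in\Aa_k$ and $h,h'\in\dom D_h$. Since $x^*y\in B_1$, we have
\begin{align*}
\langle xD_hh+\delta(x)h,\;yh'\rangle
&=\langle h,\;D_hx^*yh'-\delta(x^*)yh'\rangle\\
&=\langle h,\;x^*yD_hh'+\delta(x^*y)h'-\delta(x^*)yh'\rangle\\
&=\langle xh,\;yD_hh'+\delta(y)h'\rangle .
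\end{align*}
If a finite sum of vectors $xh$ vanishes, the corresponding sum of right-hand
sides in \eqref{Eqn:T} is therefore orthogonal to the dense subspace $\Cc_k$ of
$\Hh_k$, and vanishes too. So $T_k$ is well defined, and the same identity shows
that it is symmetric. Taking $x=1$ and using $\Cc_0=\dom D_h$ gives $T_0=D_h$.

Let $(e_r)$ be a frame of $A^{(k)}$. Each $e_r^*$ maps $\Hh_k$ into $H$, and
$\sum_re_re_r^*=1$ on $\Hh_k$. Choose $x_r\in\Aa_k$ with
$\sum_r\|x_r-e_r\|\,\|e_r\|\leq\frac12$. For real $t\neq0$, the operator
\[
Q_t=\sum_rx_r(D_h+it)^{-1}e_r^*
\]
on $\Hh_k$ is compact and has range in $\Cc_k$. By \eqref{Eqn:T},
\[
(T_k+it)Q_t=1+R_t,\qquad
R_t=\sum_r(x_r-e_r)e_r^*+\sum_r\delta(x_r)(D_h+it)^{-1}e_r^* .
\]
Since $\|(D_h+it)^{-1}\|\leq1/|t|$, we have $\|R_t\|<1$ for large $|t|$, and then
$1+R_t$ is invertible. Thus $T_k+it$ is onto for large $t$ of either sign, so the
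symmetric operator $T_k$ is selfadjoint. Its resolvent
$(T_k+it)^{-1}=Q_t(1+R_t)^{-1}$ is compact.
\end{proof}

The direct sum $T=\bigoplus_kT_k$ is selfadjoint, and the algebraic sum $\Cc$ of
the $\Cc_k$ is a core for it. It is therefore the only selfadjoint operator
satisfying \eqref{Eqn:T}, and the meaning of $1\otimes_{\nablat}D_h$ is
unambiguous.

\section{The Kasparov product and the main result}\label{Sec:Main}

We treat the two parities together. In the even case, the oddness of $\nablat$
means that
\begin{equation}\label{Eqn:Odd}
\gamma\delta(x)h=-\delta(x)\gamma h\qquad(x\in\Aa,\ h\in H).
\end{equation}
In the odd case we use the Pauli matrices
$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$\sigma_2=\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$,
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and
\begin{equation}\label{Eqn:Double}
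\text{replace }(H,D_h,\gamma_j)\text{ by }
(H\otimes\C^2,\,D_h\otimes\sigma_2,\,\gamma_j\otimes\sigma_2),
\text{ with }\gamma=1\otimes\sigma_1 .
\end{equation}
This leaves $\partial_j$ and $\nablat_j$ unchanged, turns $T$ into
$T\otimes\sigma_2$, and makes \eqref{Eqn:Odd} true. The matrix in Theorem
\ref{Thm:Main}(i) becomes $D_v\otimes\gamma+T$. It anticommutes with the grading
$\sigma_3$, which commutes with $A$.

In both cases, then, $\D=D_v\otimes\gamma+T$ on $\Hh$, where $\gamma$ is a
selfadjoint unitary which commutes with $A$, anticommutes with $D_h$ and satisfies
\eqref{Eqn:Odd}.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
\emph{The spectral triple.} By \eqref{Eqn:T} and \eqref{Eqn:Odd}, $\gamma$
preserves $\Cc_k$ and anticommutes with $T_k$. The bounded perturbation
$\D_k=k\gamma+T_k$ of $T_k$ is selfadjoint with compact resolvent, and
\begin{equation}\label{Eqn:Square}
\D_k^2=k^2+T_k^2,\qquad \gamma\D_k+\D_k\gamma=2k .
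\end{equation}
Likewise $\|\D_k\psi\|^2=k^2\|\psi\|^2+\|T_k\psi\|^2$ for $\psi\in\Cc_k$. So the
selfadjoint operator $\bigoplus_k\D_k$ has domain
$\dom(D_v\otimes\gamma)\cap\dom T$ and equals $\D$. Its resolvent is compact,
since $\|(\D_k+i)^{-1}\|\leq(1+k^2)^{-1/2}$ tends to $0$.

An element $a\in\Aa_l$ preserves the core $\Cc$ of $\D$, and on $\Cc$ formula
\eqref{Eqn:T} gives
\[
[\D,a]=la\gamma+\delta(a).
\]
This is bounded and $\D$ is closed, so $a$ preserves $\dom\D$ and the formula
holds there too. As $\Aa$ is dense in $A$, we have a spectral triple.

\smallbreak
\emph{The product.} We check the two conditions of Definition \ref{Def:Product}.
Let $q(s)=s(1+s^2)^{-1/2}$, and let $c$ be the odd selfadjoint unitary generating
$\Cl_1$. Put $(C,u)=(\C,1)$ in case (i) and $(C,u)=(\Cl_1,c)$ in case (ii). By
Lemma \ref{Lem:Clifford}, the two factors are
\[
(X\otimes\Cl_1,\ F_1=q(D_v)\otimes c)\qquad\text{and}\qquad
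(H\otimes C,\ F_2=q(D_h)\otimes u),
\]
where $c$ acts on the second module from the left as $\Gamma=\gamma\otimes u$. The
map $(x\otimes c^\epsilon)\otimes\eta\mapsto x\otimes\Gamma^\epsilon\eta$, for
$\epsilon=0,1$, identifies their tensor product over $B\otimes\Cl_1$ with
$\Hh\otimes C$, and $F_1\hat\otimes1$ with $q(D_v)\otimes\gamma\otimes u$. The
Kasparov module defined by $\D$ is $(\Hh\otimes C,\ F=q(\D)\otimes u)$.

(a) Since $\D_0=D_h$, the operator $F$ restricts to $F_2$ on $H\otimes C$. For
$z=a\otimes c^\epsilon$ with $a\in A$, the creation operator $L_z$ is the
restriction of $a\Gamma^\epsilon$ to $H\otimes C$. As $\Gamma$ anticommutes with
$F_2$,
\[
FL_z-(-1)^\epsilon L_zF_2=[F,a]\,\Gamma^\epsilon\big|_{H\otimes C}.
\]
This is compact because $(\Hh\otimes C,F)$ is a Kasparov module. Since $A$ is
dense in $X$ and $\|L_z\|\leq\|z\|$, the connexion condition holds for all
homogeneous $z$.

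(b) By \eqref{Eqn:Square}, $\gamma$ commutes with $\D_k^2$. Hence the
anticommutator of $F_1\hat\otimes1$ and $F$ acts on $\Hh_k\otimes C$ as
\[
q(k)\big(\gamma\,q(\D_k)+q(\D_k)\gamma\big)\otimes1
=2k\,q(k)\,(1+\D_k^2)^{-1/2}\otimes1\;\geq\;0 .
\]
It is thus a positive operator, and the positivity condition follows.
\end{proof}

\begin{Rem}
Theorem 1.1 of \cite{GG} states the result in terms of the Pimsner--Toeplitz
extension \cite{Pim}, introduced there for a full module $E$ with injective left
action. It is well known that the class of this extension is $[D_v]$ (see
\cite{RRS}), for the following reason. Let $P$ be the projection of $X$ onto the
Fock module $\bigoplus_{k\geq0}A^{(k)}$. The operator $2P-1-q(D_v)$ acts on
$A^{(k)}$ by scalars tending to $0$, so it is compact by Lemma \ref{Lem:Frame}.
Hence $[D_v]$ is the class of the extension with Busby invariant $a\mapsto PaP$
modulo compact operators. This is Pimsner's extension, since the $PbP$ and
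$P\xi P$, for $b\in B$ and $\xi\in E$, are the generators of the Toeplitz algebra.
\end{Rem}

\section{An example}\label{Sec:Example}

We show that the convention \eqref{Eqn:Odd} cannot be dropped when the grading is
unrelated to the Clifford generators.

Let $B$ be the algebra of sequences $(b_m)_{m\in\Z}$ in $M_2(\C)$ having limits at
$\pm\infty$, acting on $\ell^2(\Z,\C^2)$. Let $p_m\in B$ be the indicator function
of $[m,\infty)$, let $\rho=\operatorname{diag}(1,-1)\,p_0\in B$, and let $M$ be
multiplication by $m$. On $H=\ell^2(\Z,\C^2)\otimes\C^2$, with
$\gamma_j=i\sigma_j$ for $j=1,2$, the operators
\[
D_h=\rho\otimes\sigma_1+M\otimes\sigma_2,\qquad
\gamma=p_0\otimes\sigma_3+(1-p_0)\otimes\sigma_1
\]
define an even Rieffel spectral triple with $\Bb=B$ and
$\Omega^1_{D_h}=p_0B\otimes\sigma_1$.

Let $A$ be the crossed product by the shift, implemented by a unitary $v$ with
$v^*p_mv=p_{m+1}$, and let $E=vB$. Put
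$\nabla(\xi)=([\rho,\xi]-\xi p_0)\otimes\sigma_1$. This takes values in
$E\otimes_B\Omega^1_{D_h}$ because $p_1\leq p_0$, and it satisfies
\eqref{Eqn:Leibniz} because $p_0$ is a central projection of $B$. For $k\geq1$ the
derivation rule gives
\[
\delta(v^{-k})=\big([\rho,v^{-k}]+v^{-k}(p_{-1}+\dots+p_{-k})\big)\sigma_1 .
\]
Take a unit vector $h\in H$ supported at $m=-1$. Then $\gamma h=\sigma_1h$ and
$p_{-l}h=h$ for $l\geq1$, so the terms of size $k$ cancel:
\[
(D_v\otimes\gamma+T)v^{-k}h=v^{-k}D_hh+[\rho,v^{-k}]\sigma_1h .
\]
The orthonormal sequence $(v^{-k}h)_k$ is therefore bounded in the graph norm, and
no selfadjoint extension of $D_v\otimes\gamma+T$ has compact resolvent.

\section{Appendix}

\subsection{Preliminaries}

The statement that $\D$ represents a Kasparov product presupposes one theorem and
one definition. The theorem, due to Baaj and Julg (\cite{BJ}; see also
\cite[\S17.11]{Bla}), attaches a class to an unbounded module: \emph{if $(Y,D)$ is
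an unbounded Kasparov $(A,B)$-module, then $(Y,q(D))$ is a Kasparov module. In
particular $[q(D),a]$ is compact for every $a\in A$.} The definition is that of
Connes and Skandalis (\cite[Appendix A]{CS}; see also \cite[\S18.4]{Bla}).

\begin{Def}\label{Def:Product}
Let $(Y_1,F_1)$, $(Y_2,F_2)$ and $(Y_1\hat\otimes_{B'}Y_2,F)$ be Kasparov modules
over $(A,B')$, $(B',C)$ and $(A,C)$ respectively, with selfadjoint operators. For
$z\in Y_1$ put $L_z\eta=z\otimes\eta$. The third module is a \emph{Kasparov
product} of the first two if
\begin{enumerate}
\item[(a)] $FL_z-(-1)^{\deg z}L_zF_2$ is compact for all homogeneous $z\in Y_1$;
\item[(b)] $a\big((F_1\hat\otimes1)F+F(F_1\hat\otimes1)\big)a^*$ is positive modulo
compact operators for all $a\in A$.
\end{enumerate}
\end{Def}

The usual companion of (a) for $L_z^*$ follows by taking adjoints. Separability of
$A$ is customarily assumed to ensure that products exist and are unique up to
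homotopy. Our verification of (a) and (b) does not use it.

\subsection{Gradings}

As in \cite{GG}, we put $KK^1(A,B)=KK(A,B\otimes\Cl_1)$, and an ungraded module
$(Y,F)$ stands for $(Y\otimes\Cl_1,F\otimes c)$. By definition,
$[D_v]\otimes_B[D_h]$ is the product over $B\otimes\Cl_1$ of $[D_v]$ with
$[D_h]\hat\otimes1_{\Cl_1}$.

If $(H,D_h)$ is odd, this product lies in $KK(A,\Cl_2)$. We identify that group
with $KK(A,\C)$ by letting $\Cl_2$ act on $\C^2$, graded by $\sigma_3$, with the
vertical generator acting as $\sigma_1$ and the horizontal one as $\sigma_2$. This
is the sign convention under which the exterior product of two odd triples is given
by $D_1\otimes1\otimes\sigma_1+1\otimes D_2\otimes\sigma_2$, in agreement with
\cite{KL,GG}.

\begin{Lem}\label{Lem:Clifford}
In the notation of Section \ref{Sec:Main}, the class $[D_h]\hat\otimes1_{\Cl_1}$
is represented by $(H\otimes C,\,q(D_h)\otimes u)$, with $c$ acting from the left
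as $\gamma\otimes u$. The module is graded by $\sigma_3$ in case (i), and by the
factor $\Cl_1$ alone in case (ii).
\end{Lem}

\begin{proof}
In case (i) this is the identification just made, written with
\eqref{Eqn:Double}. In case (ii), let $g$ be the grading of $\Cl_1$. The module
$H\hat\otimes\Cl_1$ has grading $\gamma\otimes g$ and operator $q(D_h)\otimes1$,
and $c$ acts on it as $\gamma\otimes c$. Conjugation by the unitary
$\frac12(1+\gamma)\otimes1+\frac12(1-\gamma)\otimes c$ turns these three into
$1\otimes g$, $q(D_h)\otimes c$ and $\gamma\otimes c$.
\end{proof}

\end{document}
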